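\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{que}{Question}
\newtheorem{rmk}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\AC{\mathcal{AC}}
\title{Cyclic branched covers and algebraic concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct knots which are not algebraically slice, although all their cyclic branched covers of prime power degree bound smooth rational homology 4-balls.
They generate a direct summand $(\Z/2)^\infty$ of the concordance group which injects into Levine's algebraic concordance group.
The main tool is that a satellite operation with a glide symmetry preserves the rational homology cobordism class of the $q$-fold branched cover, when $q$ is prime to the winding number.
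It follows also that the prime power branched covers of every strongly positive amphichiral knot bound rational 4-balls.
If the powers of one odd prime are omitted, we obtain examples with non-zero signature function, and topologically slice examples with non-zero $\tau$-invariant.
\end{abstract}
\maketitle

\section{Introduction and main results.}
\subsection{Branched covers and the algebraic concordance class.}
Let $K$ be an oriented knot in $S^3$ and let $\Sigma_q(K)$ be its $q$-fold cyclic branched cover.
We write $K^r$ for the reverse of $K$, and $-K$ for the reverse of its mirror image.
All manifolds and maps are smooth unless we say otherwise.
A {\it rational 4-ball} is a compact oriented 4-manifold with the rational homology of a point.

If $q$ is a prime power, then $\Sigma_q(K)$ is a rational homology sphere, and it bounds a rational 4-ball when $K$ is slice \cite{CG}.
This gives a homomorphism from the concordance group $\C$ to a product of copies of the rational homology cobordism group:
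$$\varphi:\C\to\prod_{q\text{ prime power}}\Theta^3_\Q,\qquad \varphi(K)=([\Sigma_q(K)])_q .$$
It is not injective.
Table~\ref{known} lists what was known about its kernel.

\begin{table}[htbp]
\begin{tabular}{|l|l|}\hline
Kirk, Livingston \cite{KL}&$8_{17}\#-8_{17}^r$ is a non-zero element of $\ker\varphi$.\\\hline
Kim, Livingston \cite{KiL}&Knots $K\#-K^r$ give $\Z^\infty\subset\ker\varphi$.\\\hline
Aceto, Meier, A. Miller,&The closure of $(\sigma_1\sigma_2^{-1})^n$ lies in $\ker\varphi$ if $n$ is\\
M. Miller, Park, Stipsicz \cite{A}&an odd prime power prime to $3$. Several of\\
&these knots are not slice.\\\hline
Livingston \cite{L3}&Knots $K\#-K^r$ give $(\Z/2)^\infty\subset\ker\varphi$.\\\hline
\end{tabular}
\medskip
\caption{Earlier results on the kernel of $\varphi$.}
\label{known}
\end{table}

All the knots in the table are strongly positive amphichiral.
By a theorem of Long \cite{Lo} they are therefore algebraically slice: they lie in the kernel of Levine's homomorphism $\C\to\AC$ onto the algebraic concordance group \cite{Le}.
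Their non-sliceness is detected by finer invariants, such as twisted Alexander polynomials.
These works thus leave open whether $\varphi$ determines the classical obstructions.

\begin{que}\label{mainq}
Suppose that $\Sigma_q(K)$ bounds a rational 4-ball for every prime power $q$.
Must $K$ be algebraically slice?
Must its Alexander polynomial at least satisfy the Fox--Milnor condition $\Delta_K(t)\doteq f(t)f(t^{-1})$?
\end{que}

If topological 4-balls are allowed, the answer is easily seen to be no.
When $\Delta_K$ is the cyclotomic polynomial $\Phi_{30}$, all the prime power covers are integral homology spheres \cite{L1}, so they bound contractible topological manifolds \cite{Fr}.
That argument gives no smooth fillings.
We answer Question~\ref{mainq} in the smooth category.

For an odd number $w\ge1$, let $P_w\subset S^1\times D^2$ be the closure of the $w$-braid
$$\beta_w=(\sigma_1\sigma_3\cdots\sigma_{w-2})(\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{w-1}^{-1}).$$
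We write $P(J)$ for the untwisted satellite with pattern $P$ and companion $J$.
The unknot is $U$ and the figure-eight knot is $4_1$.

\begin{thm}\label{main}
For odd $w\ge3$ put $K_w=P_w(4_1)\#4_1$.
\begin{enumerate}
\item If $q$ is odd or prime to $w$, then $\Sigma_q(K_w)$ bounds a rational 4-ball. In particular $\varphi(K_w)=0$.
\item Each $K_w$ has order two in $\C$. No non-empty connected sum of distinct knots $K_w$ satisfies the Fox--Milnor condition.
\end{enumerate}
The knots $K_w$ generate a direct summand $(\Z/2)^\infty$ of $\C$ which lies in $\ker\varphi$ and injects into $\AC$.
\end{thm}

The simplest example is $K_3$, whose Alexander polynomial is
$$(t^2-3t+1)(t^6-3t^3+1).$$

\begin{cor}
Levine's homomorphism does not factor through $\varphi$.
No collection of rational homology cobordism invariants of the manifolds $\Sigma_q(K)$, with $q$ a prime power, detects the Fox--Milnor condition.
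\end{cor}

\subsection{Patterns with a glide symmetry.}
Let $V=\R/2\pi\Z\times D^2$ be the solid torus, and let
$$\iota:V\to V,\qquad \iota(\theta,z)=(\theta+\pi,\bar z).$$
This is a free orientation-reversing involution.
We call a knot $P\subset\operatorname{int}V$ with $\iota(P)=P$ a {\it glide pattern}.
The patterns $P_w$ are examples.
Theorem~\ref{main} rests on the following result, in which the companion is arbitrary.

\begin{thm}\label{glide}
Let $P$ be a glide pattern with winding number $w$.
Let $q\ge2$ be prime to $w$, and suppose that $\Sigma_q(P(U))$ is a rational homology sphere.
Then for every knot $J$ there is a rational homology cobordism from $\Sigma_q(P(J))$ to $\Sigma_q(J)$.
\end{thm}

The satellite operation replaces $\Delta_J(t)$ by $\Delta_{P(U)}(t)\Delta_J(t^w)$.
Theorem~\ref{glide} says that the covers of degree prime to $w$ do not notice this change.

A knot is {\it strongly positive amphichiral} if it is isotopic to a knot in $\R^3\smallsetminus\{0\}$ which is invariant under $x\mapsto-x$.
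Taking $J=U$ in Theorem~\ref{glide}, we find that this symmetry alone accounts for all the knots in Table~\ref{known} being in $\ker\varphi$.

\begin{thm}\label{positive}
Let $K$ be strongly positive amphichiral.
Whenever $\Sigma_q(K)$ is a rational homology sphere, it bounds a rational 4-ball.
In particular $\varphi(K)=0$.
\end{thm}

The examples in Theorem~\ref{main} have finite order.
By giving up a single odd prime we obtain much more.

\begin{thm}\label{oneprime}
Let $\ell$ be an odd prime.
\begin{enumerate}
\item There are knots $L_1,L_2,\dots$, linearly independent in $\AC$, such that $\Sigma_q(L_k)$ bounds a rational 4-ball for all $k$ and all $q$ prime to $\ell$.
\item There is a topologically slice knot $L$ with $\tau(L)\ge(\ell-1)/2$ such that $\Sigma_q(L)$ bounds a rational 4-ball for all $q$ prime to $\ell$.
\end{enumerate}
\end{thm}

Here $\tau$ is the Ozsv\'ath--Szab\'o invariant.
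We have not been able to treat the remaining prime, and the following question stays open.

\begin{que}
Does $\ker\varphi$ contain a knot of infinite order in $\AC$, or a knot with $\tau\neq0$?
\end{que}

Our 4-manifolds are built from twisted interval bundles over non-orientable 3-manifolds.
This construction is due to Kawauchi \cite{Ka}, who used it to show that strongly negative amphichiral knots are slice in rational 4-balls.
His theorem is applied to branched covers in \cite{A}, and Proposition~\ref{odd} below is, for prime powers, a consequence of it used there.
Livingston \cite{L3} used symmetric braid patterns to produce satellites of order two.
The new step here is to apply Kawauchi's construction to the part of the branched cover lying over the pattern, leaving the companion untouched.

\section{Rational homology cobordisms from free involutions.}
Let $X$ be a compact connected oriented 3-manifold with torus boundary and with the rational homology of a circle.
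We call $X$ a {\it rational solid torus}.
The map $H_1(\partial X;\Q)\to H_1(X;\Q)$ is onto, and its kernel is spanned by a single slope, the {\it rational longitude} of $X$.
For a 3-manifold $X'$ with torus boundary, $X'(\lambda)$ denotes the Dehn filling along a slope $\lambda$.

\begin{lem}\label{fold}
Let $X$ be a rational solid torus with rational longitude $\lambda$.
Suppose that $X$ has a free orientation-reversing involution $f$ which acts trivially on $H_1(X;\Q)$.
Let $Y=X\cup X'$ be a closed oriented 3-manifold obtained by gluing along the boundary torus.
Then there is a rational homology cobordism from $Y$ to $X'(\lambda)$.
\end{lem}

\begin{proof}
The quotient $\partial X/f$ is a Klein bottle.
So there are angular coordinates on $\partial X$ in which
$$f(\theta,\psi)=(\theta+\pi,-\psi).$$
The class of the $\psi$-circle is negated by $f$, hence it vanishes in $H_1(X;\Q)$.
Thus this circle is $\lambda$.
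Fill $X$ along $\lambda$ with a solid torus $S$, and extend $f$ over $S$ by $(\theta,z)\mapsto(\theta+\pi,\bar z)$.
We obtain a free orientation-reversing involution $f$ of $N=X\cup S$.

The inclusion induces $H_1(X;\Q)\cong H_1(N;\Q)\cong\Q$, and $f$ acts trivially on this group.
Since $f$ reverses orientation, it acts by $-1$ on $H_3(N;\Q)$, and by Poincar\'e duality also on $H_2(N;\Q)$.
Put
$$Z=(N\times[-1,1])\big/\big((x,s)\sim(f(x),-s)\big).$$
This is the quotient by a free orientation-preserving involution.
So $Z$ is an oriented 4-manifold with boundary $N$, and it retracts by deformation onto $N/f$.
By transfer, $H_*(Z;\Q)$ is the $f$-invariant part of $H_*(N;\Q)$, which is $H_0\oplus H_1$.
Therefore $H_*(Z,X;\Q)=0$.

Glue $Z$ to $Y\times[0,1]$ along $X\times\{1\}$, and round the corners.
The result is an oriented cobordism $W$ from $Y$ to $X'\cup S=X'(\lambda)$.
By excision,
$$H_*(W,Y\times\{0\};\Q)\cong H_*(Z,X;\Q)=0.$$
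Poincar\'e--Lefschetz duality gives the same vanishing at the other end.
\end{proof}

{\bf Proof of Theorem~\ref{glide}.}
Let $E(J)$ be the exterior of $J$.
The satellite $P(J)$ lies in $S^3=V\cup E(J)$.
The curves
$$m=\{0\}\times\partial D^2,\qquad l=\R/2\pi\Z\times\{1\}$$
are identified with the meridian and the Seifert longitude of $J$.

Let $\varepsilon$ be the linking number with $P(J)$.
The group $H_1(V\smallsetminus P)$ is freely generated by $l$ and a meridian $\mu$ of $P$, and
$$\varepsilon(\mu)=1,\qquad\varepsilon(l)=0,\qquad\varepsilon(m)=w.$$
Write $\Sigma_q(P(J))=X\cup X'$, where $X$ lies over $V$ and $X'$ lies over $E(J)$.
The manifold $X$ does not depend on $J$.

Since $w$ is a unit modulo $q$, the manifold $X'$ is the usual $q$-fold cyclic cover of $E(J)$.
In particular $\partial X=\partial X'$ is a single torus, the preimage $\tilde m$ of $m$ is connected, and
\begin{equation}\label{fill}
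X'(\tilde m)=\Sigma_q(J).
\end{equation}
When $J=U$, the manifold $X'$ is a solid torus.
So $X$ is a knot exterior in the rational homology sphere $\Sigma_q(P(U))$, and is a rational solid torus.
The projection $H_1(X;\Q)\to H_1(V;\Q)$ is onto, hence an isomorphism.
As $m$ is null-homologous in $V$, the rational longitude of $X$ is $\tilde m$.

We now lift $\iota$.
It acts freely on the circle $P$, so it preserves the orientation of $P$.
It reverses the orientation of $V$, so $\iota_*\mu=-\mu$.
Also $\iota_*l=l$.
Hence $\varepsilon\circ\iota_*=-\varepsilon$, and $\iota$ lifts to the cyclic cover of $V\smallsetminus P$.
Choose a tubular neighborhood of $P$ on which $\iota$ is an isometry of the normal disk bundle.
Then each lift extends over the branch set to a diffeomorphism of $X$.

Since $\varepsilon(l)=0$, the preimage of $l$ consists of $q$ circles.
Each maps homeomorphically to $l$, and the deck group permutes them transitively.
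We may therefore choose a lift $f$ of $\iota$ which preserves one of them, say $\tilde l$.
On $\tilde l$ the map $f$ is a half turn.
So $f^2$ is a deck transformation fixing $\tilde l$ pointwise, which means that $f^2=\mathrm{id}$.

The involution $f$ is free and orientation-reversing, because it covers $\iota$.
It fixes the class of $\tilde l$, which generates $H_1(X;\Q)$.
Lemma~\ref{fold} and (\ref{fill}) give the required cobordism.
\qed

\medskip
{\bf Proof of Theorem~\ref{positive}.}
Let $K\subset\R^3\smallsetminus\{0\}$ be invariant under $x\mapsto-x$.
Choose a line $\eta$ through the origin which misses $K$.
In cylindrical coordinates about $\eta$ the symmetry is
$$(r,\theta,h)\mapsto(r,\theta+\pi,-h).$$
Identify the half-plane $\{(r,h):r>0\}$ with the open unit disk so that $h\mapsto-h$ becomes complex conjugation.
Then $K=P(U)$ for a glide pattern $P$, whose winding number $w$ is the winding number of $K$ about $\eta$.

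The symmetry acts on $K$ as a half turn.
Along an arc of $K$ from $x$ to $-x$, the angle $\theta$ changes by an odd multiple of $\pi$.
The complementary arc is the image of this one and gives the same change.
So $w$ is odd.

Push a thin finger of $K$ across $\eta$, and do the same with its antipodal image.
This preserves the knot type and the symmetry.
The two fingers contribute equally to the winding number.
So $w$ changes by $\pm2$, and a half twist in the finger switches the sign.
We may thus assume that $w=1$.
Theorem~\ref{glide} with $J=U$ now gives a rational homology cobordism from $\Sigma_q(K)$ to $S^3$.
\qed

\medskip
A knot $K$ is {\it strongly negative amphichiral} if it is invariant under an orientation-reversing involution of $S^3$ with exactly two fixed points, both on $K$.
Such an involution reverses $K$, so $K$ is isotopic to $-K$.
The figure-eight knot is the standard example.

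\begin{prop}\label{odd}
Let $K$ be strongly negative amphichiral and let $q$ be odd.
If $\Sigma_q(K)$ is a rational homology sphere, then it bounds a rational 4-ball.
\end{prop}

\begin{proof}
Remove an invariant tubular neighborhood of $K$.
The symmetry acts freely on the exterior $E(K)$.
It reverses the orientations of both $S^3$ and $K$, so it acts trivially on $H_1(E(K))$.
Hence it lifts to the $q$-fold cyclic cover $X$ of $E(K)$, which is a rational solid torus.

The lifts and the deck transformations form a group of order $2q$.
This group has an element $f$ of order two, and $f$ is not a deck transformation because $q$ is odd.
So $f$ covers the symmetry, and is free and orientation-reversing.
It acts trivially on $H_1(X;\Q)\cong H_1(E(K);\Q)$.

Write $\Sigma_q(K)=X\cup X'$ with $X'$ a solid torus.
The rational longitude $\lambda$ of $X$ is a lift of the Seifert longitude of $K$.
It meets the meridian of $X'$ once, so $X'(\lambda)=S^3$.
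Lemma~\ref{fold} completes the proof.
\end{proof}

\section{The branched covers of $P_w(J)$.}
\subsection{Two symmetries of $P_w$.}
Besides $\iota$, we use the involution
$$\rho:V\to V,\qquad\rho(\theta,z)=(-\theta,-z).$$
Its fixed points are $(0,0)$ and $(\pi,0)$.

\begin{lem}\label{sym}
The pattern $P_w$ is a knot with winding number $w$, and $P_w(U)$ is the unknot.
It can be placed so that it is invariant under $\iota$ and $\rho$ and contains both fixed points of $\rho$.
\end{lem}

\begin{proof}
Each braid generator occurs exactly once in $\beta_w$.
So the closure is connected, and it reduces to the unknot in $S^3$ by Markov destabilizations.

Place equally spaced points $p_1,\dots,p_w$ in order on the imaginary axis in $\operatorname{int}D^2$, with
$$p_{w+1-i}=-p_i=\bar p_i.$$
Choose a non-decreasing smooth function $a:[0,\pi]\to[0,\pi]$ which is $0$ near $0$ and satisfies $a(\pi-\theta)=\pi-a(\theta)$.
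For $\theta\in[0,\pi]$, rotate each of the pairs
$$\{p_1,p_2\},\ \{p_3,p_4\},\ \dots,\ \{p_{w-2},p_{w-1}\}$$
about its midpoint through the angle $a(\theta)$, and keep $p_w$ fixed.
This traces a geometric braid $\alpha$ representing $\sigma_1\sigma_3\cdots\sigma_{w-2}$.

Its image $\iota(\alpha)$ lies over $[\pi,2\pi]$.
At time $\pi+\theta$ it has the pairs $\{p_2,p_3\},\dots,\{p_{w-1},p_w\}$ rotated through $-a(\theta)$, and $p_1$ fixed.
So $\alpha\cup\iota(\alpha)$ is the closure of $\beta_w$, and it is invariant under $\iota$.

At time $\pi+\theta$, the braid $\rho(\alpha)$ has the same pairs rotated through $a(\pi-\theta)=\pi-a(\theta)$, and $p_1$ fixed.
A rotation through $\pi$ preserves each pair as a set.
Hence $\rho(\alpha)=\iota(\alpha)$, and the closure is invariant under $\rho$.
Finally $p_{(w+1)/2}=0$, so the closure contains $(0,0)$ and $(\pi,0)$.
\end{proof}

\begin{lem}\label{neg}
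If $J$ is strongly negative amphichiral, then so is $P_w(J)$.
\end{lem}

\begin{proof}
Let $g$ be the symmetry of $J$, and take a $g$-invariant metric.
At each fixed point $dg=-\mathrm{id}$.
Since $g$ reverses both $S^3$ and $J$, it preserves the orientation of the normal bundle of $J$.

Choose a unit normal field $v$ along one of the two arcs of $J$ between the fixed points, parallel near the endpoints.
Extend it over the other arc by $v(gx)=-dg(v(x))$.
The two definitions match smoothly at the fixed points.
In the tubular neighborhood framed by $v$, with a suitable parametrization of $J$, the map $g$ is $\rho$.

Let $J_v$ be the push-off along $v$.
The map $g$ takes $(J,J_v)$ to $(J,J_{-v})$ with both components reversed, and it reverses the orientation of $S^3$.
Therefore
$$\operatorname{lk}(J,J_v)=-\operatorname{lk}(J,J_{-v})=-\operatorname{lk}(J,J_v),$$
so $v$ is the Seifert framing.
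By Lemma~\ref{sym}, $g$ preserves $P_w(J)$, and both fixed points lie on this knot.
\end{proof}

\begin{prop}\label{same}
Let $J$ be strongly negative amphichiral and let $w$ be odd.
Suppose that $q$ is odd or prime to $w$, and that $\Sigma_q(J)$ and $\Sigma_q(P_w(J))$ are rational homology spheres.
Then they have the same class in $\Theta^3_\Q$.
In particular
$$\varphi(P_w(J))=\varphi(J).$$
\end{prop}

\begin{proof}
If $q$ is odd, both classes vanish by Lemma~\ref{neg} and Proposition~\ref{odd}.
If $q$ is prime to $w$, apply Theorem~\ref{glide}.
Its hypotheses hold by Lemma~\ref{sym}, since $\Sigma_q(P_w(U))=S^3$.
As $w$ is odd, every prime power falls under one of these two cases.
\end{proof}

\subsection{Alexander polynomials.}
We use two classical facts.
The manifold $\Sigma_q(K)$ is a rational homology sphere if and only if $\Delta_K$ vanishes at no $q$-th root of unity \cite{Fo}.
Also, Seifert's formula \cite{Se} and Lemma~\ref{sym} give
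\begin{equation}\label{alex}
\Delta_{P_w(J)}(t)\doteq\Delta_J(t^w).
\end{equation}

Call $g\in\Z[t,t^{-1}]$ {\it symmetric} if $g(t^{-1})\doteq g(t)$.
For a symmetric irreducible $g$, let $e_g(K)\in\Z/2$ be the multiplicity of $g$ in $\Delta_K$ modulo two.
It is additive under connected sum, and it vanishes if $K$ satisfies the Fox--Milnor condition.
Algebraically slice knots satisfy that condition \cite{Le}.
So $e_g$ is a homomorphism on $\C$ which factors through $\AC$.

\medskip
{\bf Proof of Theorem~\ref{main}.}
By (\ref{alex}), the Alexander polynomial of $P_w(4_1)$ is
$$f_w(t)=t^{2w}-3t^w+1.$$
Every root of $f_w$ has absolute value $\big((3\pm\sqrt5)/2\big)^{1/w}$.
Hence the polynomials $f_1,f_3,f_5,\dots$ are pairwise coprime, and none vanishes at a root of unity.
All cyclic branched covers of $4_1$ and of $P_w(4_1)$ are therefore rational homology spheres.

Let $q$ be odd or prime to $w$.
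Proposition~\ref{same} gives
$$[\Sigma_q(K_w)]=[\Sigma_q(P_w(4_1))]+[\Sigma_q(4_1)]=2[\Sigma_q(4_1)].$$
Since $4_1$ is isotopic to $-4_1$, we have $\Sigma_q(4_1)\cong-\Sigma_q(4_1)$.
So this class is zero, which proves (1).

By Lemma~\ref{neg}, $K_w$ is isotopic to $-K_w$, so $2K_w=0$ in $\C$.

We claim that $f_w$ has a symmetric irreducible factor $g_w$ of odd multiplicity.
As $f_w$ is symmetric, its non-symmetric irreducible factors occur in pairs $h(t),h(t^{-1})$ of equal multiplicity.
If every symmetric factor had even multiplicity, then $|f_w(-1)|$ would be a square.
But $f_w(-1)=5$ for odd $w$.
This proves the claim.

Since $\Delta_{K_v}\doteq f_vf_1$ and the $f_w$ are pairwise coprime, for odd $v,w\ge3$ we have
$$e_{g_w}(K_v)=\begin{cases}1&v=w\\0&v\neq w.\end{cases}$$
This proves (2), and shows that the $K_w$ generate a subgroup $(\Z/2)^\infty$ which injects into $\AC$.

An Alexander polynomial has only finitely many irreducible factors.
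So the formula
$$K\longmapsto\sum_{w\ge3\text{ odd}}e_{g_w}(K)\,K_w$$
defines a homomorphism from $\C$ onto this subgroup, and it is the identity on the subgroup.
Hence the subgroup is a direct summand.
\qed

\section{Branched covers of degree prime to $\ell$.}
For an arbitrary companion, Theorem~\ref{glide} and Lemma~\ref{sym} give the following.

\begin{prop}\label{diff}
Let $w$ be odd, let $q$ be prime to $w$, and suppose that $\Sigma_q(J)$ is a rational homology sphere.
Then $\Sigma_q(P_w(J)\#-J)$ bounds a rational 4-ball.
\end{prop}

{\bf Proof of Theorem~\ref{oneprime}.}
(1) Let $J$ be the knot $5_2$, and put
$$L_k=P_{\ell^k}(J)\#-J\qquad(k\ge1).$$
The roots of $\Delta_J(t)=2t^2-3t+2$ are $e^{\pm i\theta_0}$, where $\cos\theta_0=3/4$.
They are not algebraic integers, so they are not roots of unity.
Thus Proposition~\ref{diff} applies to every $q$ prime to $\ell$.

The Levine--Tristram signature $\sigma_J(e^{i\theta})$ is $0$ for $0<\theta<\theta_0$ and is $\pm2$ for $\theta_0<\theta\le\pi$.
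Litherland's satellite formula \cite{Li} gives, away from the roots of $\Delta_{L_k}$,
$$\sigma_{L_k}(\omega)=\sigma_J(\omega^{\ell^k})-\sigma_J(\omega).$$

Consider a combination $\sum_{j=1}^kn_jL_j$ with $n_k\ne0$, and take $\omega=e^{i\theta}$ with $\theta=2\theta_0/\ell^k$.
Then
$$\theta_0<\ell^k\theta<\pi,\qquad 0<\ell^j\theta<\theta_0\quad(0\le j<k).$$
So $\omega$ is not a root of the Alexander polynomial of the combination, and its signature at $\omega$ is $\pm2n_k\neq0$.
The combination is therefore not algebraically slice.

(2) Let $J$ be the untwisted positive Whitehead double of the right-handed trefoil, and put
$$L=P_\ell(J)\#-J.$$
Since $\Delta_J=1$, Proposition~\ref{diff} applies to every $q$ prime to $\ell$.
By (\ref{alex}) we have $\Delta_L=1$, so $L$ is topologically slice \cite{FQ}.

We use the following facts.
If $K$ is the closure of an $n$-braid with exponent sum $e$, then \cite{L2}
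\begin{equation}\label{benn}
2\tau(K)\ge e-n+1.
\end{equation}
The knot $J$ bounds a quasipositive Seifert surface of genus one \cite{Ru}.
Hence it is the closure of a braid with $e-n=1$, and $\tau(J)=1$ \cite{L2}.

Take the blackboard $\ell$-fold parallel of this braid.
Add $-e$ full twists on one bundle of $\ell$ strands to restore the Seifert framing, and insert $\beta_\ell$, whose exponent sum is zero.
This presents $P_\ell(J)$ as a closed braid on $\ell n$ strands with exponent sum
$$\ell^2e-e\ell(\ell-1)=\ell e.$$
By (\ref{benn}),
$$2\tau(P_\ell(J))\ge\ell(e-n)+1=\ell+1.$$
Since $\tau$ is a homomorphism, $\tau(L)=\tau(P_\ell(J))-1\ge(\ell-1)/2$.
\qed

\begin{rmk}
Suppose that $d=\gcd(q,w)>1$.
Then $\Sigma_q(P_w(J))$ contains $d$ copies of a cover of $E(J)$, and the piece over the pattern has $d$ boundary tori.
Lemma~\ref{fold} does not apply to this piece.
In Theorem~\ref{main} the prime powers of this kind are odd, and they are handled by the symmetry of the companion.
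That symmetry forces the signature function of the companion to vanish, which is why it cannot be used in Theorem~\ref{oneprime}.
\end{rmk}

\end{document}
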